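\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}

\newenvironment{prf}{\noindent \textit{Proof} \ }{\hfill $\Box$}
\newenvironment{prfn}[1]{\vskip 1em \noindent \textit{Proof of #1} \ }{\hfill $\Box$}

\begin{document}
\title{Completeness and Irreducibility Theorems for the Partition Functions of Simple Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
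Liu, Yang and Zhang \cite{LYZ} showed that a simple singularity has enough $\W$-constraints to determine its total descendant potential. We study the converse problem of finding all algebraic differential equations, linear or not, that this potential satisfies. Let $\ell$ be the rank and $h$ the Coxeter number, and set to zero the times of degree greater than $N$, where $N>2h$ is prime to $h$. We prove that every such equation follows from the Drinfeld--Sokolov hierarchy and the string equation, and that the potential and its derivatives generate a field of transcendence degree $\ell(N-h-1)+1$. We also prove that the potential is irreducible in the sense of Painlev\'e.
\end{abstract}

\section{Introduction}

The partition function $\tau$ of two-dimensional topological gravity is determined by either of two systems of differential equations \cite{W,Ko}. One consists of the KdV hierarchy and the string equation, and the other of the Virasoro constraints. Both descriptions extend to the total descendant potential of a simple singularity:
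\begin{enumerate}
\item The potential is the tau function of the Drinfeld--Sokolov hierarchy of the same ADE type that is selected by the string equation \cite{GM,FGM,FJR,Wu}.
\item It satisfies the $\W$-constraints of Bakalov and Milanov \cite{BM}, the first of which is the string equation. Liu, Yang and Zhang proved that these have only one solution up to a constant factor \cite{LYZ}.
\end{enumerate}
The question behind \cite{LYZ} is whether a partition function satisfies enough differential constraints to determine it. The converse question is whether it satisfies any others.

The constraints involve infinitely many times. They become polynomial relations on a \emph{slice}, where all but finitely many times vanish. On a slice the string equation gives a system of ordinary differential equations. In type $A_1$ these are the members of the first Painlev\'e hierarchy \cite{Ku}, and in type $A_\ell$ they are Douglas's equations $[P,Q]=1$ \cite{Do}; see \cite{LWZ} for related reductions in all types. Thus the converse question is a transcendence problem for one particular solution of a higher Painlev\'e equation.

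Our main result solves this problem for all simple singularities, on a family of slices that exhausts the times. There are no further equations: $\tau$ is a generic solution of the string equation, which is a system of order $n=\ell(N-h-1)$. Our second result is that $\tau$ cannot be obtained by successively solving linear equations, substituting into abelian functions, and solving equations of order less than $n$.

The case $n=2$ is the first Painlev\'e equation, whose irreducibility is due to Nishioka and Umemura \cite{N1,U}. Casale gave another proof \cite{Ca}, and Nagloo and Pillay explain the model-theoretic meaning of such results \cite{NP}. We use the Nishioka--Umemura theorem as an input. For $n>2$ we know of no earlier proof of either of our results. For instance, Conte's recent study of the fourth order equation of type $A_1$ has to allow both that it is irreducible and that it is not \cite{Co}.

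The method is easiest to see for the $A_1$ singularity. Put $x=t^0$, $u=\p_x^2\log\tau$, $c_p=t^{p+1}-\delta_{p,0}$, and let $t^p=0$ for $p>3$. The string equation gives
\[
c_0\,u+c_1\Big(\frac{u^2}2+\frac{u''}{12}\Big)+c_2\Big(\frac{u^3}6+\frac{uu''}{12}+\frac{u'^2}{24}+\frac{u''''}{240}\Big)+x=0 .
\]
An algebraic relation among $u,u',u'',u'''$ would give a factorization of the linearized equation, unless $u$ is itself algebraic. To lowest order in the genus expansion, $u$ equals its genus zero part $v$ and $\p_x$ becomes a commuting variable $\kappa$. The linearized operator then becomes
\[
\Delta=c_0+c_1\Big(v+\frac{\kappa^2}{12}\Big)+c_2\Big(\frac{v^2}2+\frac{v\kappa^2}{12}+\frac{\kappa^4}{240}\Big).
\]
This polynomial is irreducible, because it is monic of degree one in $c_0$. So either $u$ is algebraic or there is no relation. Near a branch point of $v$, a rescaling of $u$ solves the first Painlev\'e equation, and this excludes the first possibility. In general $\Delta$ is a determinant. The key step is to identify it with a norm from a field, which exists because the Weyl group is transitive on the roots.

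Several ingredients have earlier sources. The semiclassical linearization of string equations comes from the study of instantons \cite{EZ,KK}. The appearance of the first Painlev\'e equation at a branch point is familiar from \cite{IZ,DGK}. Nishioka studied the linearization of that equation as a module of differentials \cite{N2}. For minimality we use a theorem of Moosa and Pillay \cite{MP}, in the spirit of Jaoui's work \cite{J2}.

We do not treat slices with $N\le 2h$ or with $N$ not prime to $h$, or special solutions of the string equation other than the one given by $\tau$. Nor do we address the question of \cite{LYZ} for other targets.

Section 2 recalls the hierarchy and states the two theorems. They are proved in Sections 3 and 4. Section 5 gives some applications and the example of $D_4$.

\section{Drinfeld--Sokolov hierarchies and their string equations}\label{sec-2}

Let $\g$ be a simple Lie algebra of ADE type, with Cartan subalgebra $\h$, rank $\ell$, Weyl group $W$, Coxeter number $h$ and exponents $1=m_1\le\dots\le m_\ell=h-1$. For an index $a=(i,p)$ with $1\le i\le\ell$ and $p\ge0$, put
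\[
|a|=m_i+hp,\qquad a^+=(i,p+1),\qquad c_a=t^{a^+}-\delta_{a,(1,0)} .
\]
We write $x=t^{1,0}$, $\p_a=\p/\p t^a$ and $\eta_{ij}=\delta_{i+j,\ell+1}$. Let $\tau=\exp F$, with $F=\sum_gF_g$, be the total descendant potential of the corresponding singularity. The dimension constraint says that
\begin{equation}\label{hom}
\deg F_g=(2g-2)(h+1)\qquad\mbox{when}\qquad \deg t^a=|a|-h-1 .
\end{equation}
The string equation, which is the constraint $W_{1,0}\tau=0$ of \cite{BM,LYZ}, reads
\begin{equation}\label{string}
\sum_a c_a\,\p_aF+\frac12\sum_{i,j}\eta_{ij}t^{i,0}t^{j,0}=0 .
\end{equation}

Let $\A=\C[u_i^{(r)}\mid 1\le i\le\ell,\ r\ge0]$, with the derivation $\p u_i^{(r)}=u_i^{(r+1)}$ and the weights $\wt u_i^{(r)}=m_i+1+r$. We call the variables $u_i^{(r)}$ \emph{jets}. We evaluate elements of $\A$ on $\tau$ by putting $u_i=\p_x\p_{i,0}F$ and $\p=\p_x$.

Let $I_\pm$ be the nilpotent elements of a principal $\mathfrak{sl}_2$, let $E_{-\theta}$ be a lowest root vector, and put $\Lambda=I_++\lambda E_{-\theta}$. Give $\g[\lambda]$ the principal gradation, in which $\deg I_+=1$ and $\deg\lambda=h$. The centralizer of $\Lambda$ in $\g[\lambda]$ has a homogeneous basis $\Lambda_a$ with $\deg\Lambda_a=|a|$. The space $V=\ker\ad I_-\subset\g$ has a basis $\gamma_i$ with $\deg\gamma_i=-m_i$ and $\gamma_\ell=E_{-\theta}$.

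\begin{thm}[\cite{DS,GM,FGM,FJR,Wu}; see also \cite{BDY,LWZ}]\label{thm-DS}
There are homogeneous $\Omega_{a,a'}\in\A$ of weight $|a|+|a'|$ such that
\begin{equation}\label{two}
\p_a\p_{a'}F=\Omega_{a,a'} .
\end{equation}
The flows $\p_au_i=\p\,\Omega_{(i,0),a}$ form the Drinfeld--Sokolov hierarchy. That is, $\A$ is freely generated as a differential algebra by homogeneous elements $w_i$ of weight $m_i+1$, and with $w=\sum w_i\gamma_i$ we have
\begin{equation}\label{lax}
\p_aw=[B_a,\,\p+\Lambda+w],\qquad B_a\in\g[\lambda]\otimes\A .
\end{equation}
Here $B_a$ is homogeneous for the sum of the principal degree and the weight, and $B_a|_{w=0}=\Lambda_a$ for a suitable choice of the basis $\Lambda_a$.
\end{thm}

We abbreviate $\Omega_{(i,0),a}$ to $\Omega_{i,a}$. Every monomial of $\Omega_{a,a'}$ contains an even number of derivatives. Indeed, by \eqref{hom} the series $F$ is invariant under $t^a\mapsto\zeta^{\deg t^a}t^a$ with $\zeta^{h+1}=-1$, and this substitution replaces $u_i^{(r)}$ by $(-1)^ru_i^{(r)}$ in \eqref{two}. Moreover the jets are algebraically independent on the space of all times, since \eqref{string} gives $\p_{j,p}u_i^{(r)}(0)=\eta_{ij}\delta_{p,r}$ for $p\le r$.

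Define the \emph{symbol} $C_a(\kappa,v)$ to be the matrix with entries
\[
(C_a)_{ij}=\sum_r\kappa^r\,\frac{\p\,\Omega_{i,a}}{\p u_j^{(r)}}\bigg|_{u=v,\ u'=u''=\dots=0}.
\]
It is even in $\kappa$, and $C_{1,0}$ is the identity matrix. The $v_i=\sum_j\eta_{ij}v^j$ are flat coordinates on the Frobenius manifold of the singularity, which is generically semisimple. Let $e_i=\p/\p v^i$, so that $e_1$ is the unit. By the genus zero recursion relations \cite{Du}, $C_a(0,v)$ is the matrix of multiplication by a vector field $\nabla\theta_a$, where
\begin{equation}\label{theta}
\nabla\theta_{i,0}=e_i,\qquad \nabla\theta_{1,1}=\sum_iv^ie_i .
\end{equation}

Now fix an integer $N>2h$ prime to $h$, and put
\[
N'=N-h,\qquad n=\ell(N-h-1).
\]
There is exactly one index $b$ with $|b|=N'$. From here on we restrict to the slice where $t^a=0$ for $|a|>N$. Its coordinates are the $t^{i,0}$ and the $c_a$ with $|a|\le N'$. Let $R$ be the ring of polynomials in these coordinates with $c_b$ inverted, and let $\kk$ be its fraction field. The derivation $\p$ acts on $R$ as $\p_x$. Differentiating \eqref{string} with respect to $t^{i,0}$ and $t^{a^+}$, and then restricting, we get
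\begin{align}
&S_i:=\sum_{|a|\le N'}c_a\,\Omega_{i,a}+\sum_j\eta_{ij}t^{j,0}=0,\qquad i=1,\dots,\ell,\label{S}\\
&\p_aF=-\sum_{|a'|\le N'}c_{a'}\,\Omega_{a',a^+}\qquad\mbox{for all }a.\label{first}
\end{align}
By \eqref{two} and \eqref{first}, every partial derivative of $\tau$, in any of the times, restricts to $\tau$ times an element of $R\otimes\A$. So every polynomial relation on the slice among the times, $\tau$ and its derivatives can be written as
\begin{equation}\label{rel}
\sum_jG_j\,\tau^j=0,\qquad G_j\in R\otimes\A .
\end{equation}
Let $K$ be the field generated over $\kk$ by the restrictions of the series $u_i^{(r)}$.

\begin{thm}[Main Theorem]\label{main}
The relation \eqref{rel} holds if and only if every $G_j$ lies in the ideal generated by the $\p^rS_i$. The field $K$ is purely transcendental of degree $n$ over $\kk$, and $\tau$ is transcendental over $K$. No element of $K\setminus\kk$ satisfies an algebraic differential equation in $x$ over $\kk$ of order less than $n$.
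\end{thm}

In the next theorem all fields are differential subfields of one differentially closed field with derivation $\p$. Strongly normal extensions include Picard--Vessiot extensions and those given by abelian functions.

\begin{thm}[Irreducibility]\label{irr}
For every differential field $L\supset\kk$, the transcendence degree of $KL$ over $L$ is $0$ or $n$. No element of $K\setminus\kk$ lies in a tower $\kk=L_0\subset\dots\subset L_m$ in which each step is strongly normal or has transcendence degree less than $n$.
\end{thm}

In particular neither $u_1$ nor $\tau$ lies in such a tower.

\section{Proof of the Main Theorem}

We follow the plan described in Section 1. We first study the symbol
\[
C=\sum_{|a|\le N'}c_aC_a,\qquad \Delta=\det C,
\]
and use it to show that the linearized string equation is a simple differential module. Then we show that $K$ is not algebraic over $\kk$.

A bar will denote reduction modulo the ideal $\mathcal J\subset\A$ generated by the jets with $r\ge1$. We identify $\A/\mathcal J$ with $\C[v]$. Put
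\[
A=\Lambda+\bar w,\qquad P(\kappa,\lambda)=\kappa^{-\ell}\det(\kappa+\ad A).
\]
We use two results of Kostant \cite{K1,K2}. First, $I_++V$ maps isomorphically to $\h/W$. Thus $\bar w_1,\dots,\bar w_{\ell-1},\bar w_\ell+\lambda$ are coordinates on $\h/W$, and $P=\prod_\alpha(\kappa+\alpha)$, where $\alpha$ runs over the roots. Second, for $\lambda\ne0$ the centralizer of $\Lambda$ is a Cartan subalgebra, and the principal automorphism of order $h$ acts on it as a Coxeter transformation.

In particular $P$ has degree $\ell$ in $\lambda$, with constant leading coefficient. Since $W$ is transitive on the roots, $P$ is irreducible in $\C[v,\lambda,\kappa]$.

\begin{lem}\label{lem-symbol}
\begin{enumerate}
\item[(i)] The polynomial $\det C_b(\kappa,0)$ is a nonzero multiple of $\kappa^n$.
\item[(ii)] The polynomial $\Delta$ is irreducible of degree $n$ in $\C(v,c)[\kappa]$.
\item[(iii)] There are $z_a\in\C[v]$ such that $Z=\sum_{|a|\le h+1}z_aC_a$ satisfies $P(\kappa,Z)=0$.
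\end{enumerate}
\end{lem}
\begin{prf}
Take $\kappa\ne0$ and $v$ in some field $\mathbb F\supset\C$, and let $Q$ be the cokernel of $\kappa+\ad A$ on $\g\otimes\mathbb F[\lambda]$. It has dimension $\deg_\lambda P=\ell$. We claim that $V\otimes\mathbb F\to Q$ is an isomorphism.

Suppose that $(\kappa+\ad A)Y\in V\otimes\mathbb F$ with $Y\ne0$, and let $Y_d$ be the top principal component of $Y$. Note that $V$ lies in negative degrees. If $d\ge0$, the components of degrees $d+1$ and $d$ give
\[
[\Lambda,Y_d]=0,\qquad \kappa Y_d+[\Lambda,Y_{d-1}]=0 .
\]
So $Y_d=0$, because $\Lambda$ is semisimple over $\mathbb F(\lambda)$. If $d<0$, then $Y_d$ does not involve $\lambda$, and $[I_+,Y_d]$ lies in both $V\otimes\mathbb F$ and the image of $\ad I_+$. Hence it vanishes, and again $Y_d=0$. This contradiction proves the claim.

Consider the K\"ahler differentials of $\A$ modulo $\mathcal J$. They form a free $\C[v,\kappa]$-module, with $\kappa$ acting as $\p$, and both $\{du_i\}$ and $\{dw_i\}$ are bases. The flow $\p_a$ acts linearly on this module, with matrix $\kappa C_a$ in the first basis. From \eqref{lax} we get $[\bar B_a,A]=0$ and
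\[
\p_a\,dw=-(\kappa+\ad A)\,dB_a+[\bar B_a,dw] .
\]
So the matrix of $\p_a$ in the second basis is the matrix of $\ad\bar B_a$ on $Q$ in the basis $\{\gamma_i\}$. After one change of basis, independent of $a$, we may therefore identify
\begin{equation}\label{ident}
\kappa\,C_a=\ad\bar B_a|_Q .
\end{equation}

(i) By homogeneity it suffices to show that the determinant is nonzero. Take $v=0$, and let $\mathbb F$ be an algebraic closure of $\C(\kappa)$. If $\ad\Lambda_b$ is not invertible on $Q$, its cokernel has a one-dimensional quotient on which $\lambda$ acts as some $\lambda_0\in\mathbb F$. The Killing form then gives $Y\ne0$ in $\g\otimes\mathbb F$ with
\[
[\Lambda(\lambda_0),Y]=\kappa Y,\qquad[\Lambda_b(\lambda_0),Y]=0 .
\]
Since $I_+$ is nilpotent, $\lambda_0\ne0$. Now $\Lambda_b(\lambda_0)$ is an eigenvector of a Coxeter transformation, and its eigenvalue is a primitive $h$-th root of unity. For the eigenvalue $e^{2\pi\sqrt{-1}/h}$ such an eigenvector lies on no wall, and by Galois conjugation the same holds for every primitive root. So $Y$ lies in the Cartan subalgebra containing $\Lambda(\lambda_0)$. This contradicts $\kappa Y\ne0$.

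(ii) Take $\mathbb F=\C(v,\kappa)$. Then $\mathbb E=\mathbb F[\lambda]/(P)$ is a field of degree $\ell$ over $\mathbb F$, and $Q$ is a one-dimensional vector space over $\mathbb E$. The operators \eqref{ident} commute with $\lambda$, so each $C_a$ is an element of $\mathbb E$. Since $\Omega_{1,(j,0)}=u_j$, the first row of $C_{j,0}$ is the $j$-th unit vector. Hence the $C_{j,0}$ form a basis of $\mathbb E$.

It follows that $\Delta$ is the norm of $\sum c_aC_a$. It is a product of $\ell$ conjugate linear forms in $c$. These forms are distinct, since all the $c_{j,0}$ occur on our slice, and each has coefficient $1$ at $c_{1,0}$. Thus $\Delta$ is irreducible in $\mathbb F[c]$. Being monic in $c_{1,0}$, it is irreducible in $\C[v,\kappa,c]$. Its degree in $\kappa$ is $n$, by homogeneity and (i). Gauss's lemma now gives (ii).

(iii) We have $\bar B_a=\Lambda_a+\mbox{terms of lower principal degree}$. The top component of any element commuting with $A$ commutes with $\Lambda$. By descending induction on the degree we can therefore write $\lambda A=-\sum_{|a|\le h+1}z_a\bar B_a$. Since $\ad A=-\kappa$ on $Q$, equation \eqref{ident} shows that $\lambda$ acts on $Q$ as $Z$.
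\end{prf}

\begin{lem}\label{lem-normal}
The ring $\OO=(R\otimes\A)/(\p^rS_i)$ is a polynomial ring $R[y_1,\dots,y_n]$, where the $y_j$ are certain jets. The derivation $\p$ raises weights in $\OO$ by at most one, when $R$ is given weight zero.
\end{lem}
\begin{prf}
Let $T_i$ be the linear part of $\Omega_{i,b}$. The span of the jets is a free $\C[\p]$-module, and the $T_i$ are given by the rows of $C_b(\p,0)$. By Lemma \ref{lem-symbol}(i), the $\p^rT_i$ are linearly independent and span a subspace of codimension $n$. Complete them to a basis by jets $y_1,\dots,y_n$.

The difference $c_b^{-1}\p^rS_i-\p^rT_i$ has weight at most $\wt\p^rT_i$, and it involves only jets of smaller weight. By induction on the weight, the $y_j$ and the $\p^rS_i$ freely generate $R\otimes\A$, and this change of generators respects the weight filtration.
\end{prf}

\medskip
Every $y_j$ has weight at least two. Consequently
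\begin{equation}\label{darboux}
0\ne G\in\kk[y]\ \mbox{ and }\ G\mid\p G\qquad\Longrightarrow\qquad \p G/G\in\kk .
\end{equation}
Let $M=K\otimes_\OO\Omega^1_{\OO/R}$. This is a module over $K[\p]$ of dimension $n$ over $K$, and it is the linearization of \eqref{S} along $\tau$. The module $\Omega^1_{K/\kk}$ is a quotient of $M$.

We now bring in the genus expansion. Put
\[
u_{i,g}=\p_x\p_{i,0}F_g,\qquad U_i=\sum_g\e^{2g}u_{i,g},\qquad\e=\delta^{h+1},
\]
where $\delta$ is an indeterminate. On series whose degrees \eqref{hom} are bounded below, the substitution $t^a\mapsto\delta^{\deg t^a}t^a$ is an injective ring homomorphism $\iota$. It satisfies $\iota\,\p=\delta^h\p_x\,\iota$ and
\begin{equation}\label{iota}
\iota(c_a)=\delta^{|a|-1}c_a,\qquad \iota(u_i^{(r)})=\delta^{-\wt u_i^{(r)}}(\e\p_x)^rU_i .
\end{equation}
Hence \eqref{S} becomes
\begin{equation}\label{Se}
\sum_ac_a\,\Omega_{i,a}(U,\e U_x,\e^2U_{xx},\dots)+\sum_j\eta_{ij}t^{j,0}=0 .
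\end{equation}

Write $v_i=u_{i,0}$. At $\e=0$, equation \eqref{Se} expresses the $t^{j,0}$ as polynomials in $v$ and $c$. So the $v_i$ and $c_a$ are algebraically independent, in agreement with our earlier notation. The field $K_0=\C(v,c)$ is a finite extension of $\kk$, and is therefore stable under $\p_x$. The coefficient of $\e^{2g}$ in \eqref{Se} expresses $C(0,v)u_g$ through terms of lower genus. Here $\det C(0,v)\ne0$, as it is monic in $c_{1,0}$. Thus all $u_{i,g}$ lie in $K_0$, and we obtain an embedding of differential fields
\[
\iota:K\longrightarrow K_0((\delta)),
\]
where $\p$ acts on the right as $\delta^h\p_x$.

\begin{lem}\label{lem-simple}
\begin{enumerate}
\item[(i)] For every $m\ge1$, the differential module $K(c_b^{1/m})\otimes M$ is simple.
\item[(ii)] If $L/K$ is finite and $M'$ is a submodule of $L\otimes M$, then every homomorphism of differential modules $M'\to(L\otimes M)/M'$ is zero.
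\end{enumerate}
\end{lem}
\begin{prf}
Put $D=\delta\p$. It acts on $K_0[[\delta]]$ as $\e\p_x$, which is zero modulo $\delta$. Let $\omega_j=\delta^{m_j+1}du_j$. By \eqref{iota},
\[
\delta^{m_i+1}dS_i=\sum_{a,j,r}c_a\,\frac{\p\,\Omega_{i,a}}{\p u_j^{(r)}}(U,\e U_x,\dots)\,D^r\omega_j .
\]
Let $\Gamma$ be the $K_0[[\delta]]$-module generated by the $D^r\omega_j$, subject to these relations and their images under powers of $D$. The relations are triangular with respect to weight, exactly as in Lemma \ref{lem-normal}. So $\Gamma$ is free on the elements $\delta^{\wt y_j}dy_j$, and it is a $D$-stable lattice in $K_0((\delta))\otimes M$.

On $\Gamma/\delta\Gamma$ the operator $D$ is $K_0$-linear. If we call it $\kappa$, this space is the quotient of $K_0[\kappa]^\ell$ by the rows of $C$. Its characteristic polynomial is therefore $\Delta$, up to a scalar.

For $L/K$ finite, extend $\iota$ to $L\to K_0'((\delta^{1/\nu}))$ with $K_0'/K_0$ finite, and extend scalars. A submodule $M'$ meets the lattice in a saturated $D$-stable sublattice. Reducing modulo the maximal ideal gives a factorization $\Delta=\Delta'\Delta''$ over $K_0'$. The two factors belong to $M'$ and to the quotient, and $\deg\Delta'=\dim M'$.

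For (i) we can take $K_0'=K_0(c_b^{1/m})$. The polynomial $c_b^{-\ell}\Delta$ has coefficients in $\C(v,c_a/c_b)$, and $K_0'$ is purely transcendental over this field. So $\Delta$ stays irreducible over $K_0'$, and (i) follows.

For (ii), multiply a nonzero homomorphism by a power of $\delta^{1/\nu}$, so that it preserves the lattices and has nonzero reduction. The reduction intertwines operators with characteristic polynomials $\Delta'$ and $\Delta''$. These are coprime because $\Delta$ has no multiple roots, which is a contradiction.
\end{prf}

\medskip
Call an element \emph{$D$-finite} over a differential field if it satisfies a nonzero homogeneous linear differential equation over that field.

\begin{lem}\label{lem-PI}
The field $K$ is not algebraic over its subfield $K_{\rm lin}$ generated by the elements that are $D$-finite over $\kk$.
\end{lem}

To prove this we need a suitable branch point of the genus zero solution. Write
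\[
\Phi_i(v)=\sum_ac_a\bar\Omega_{i,a},\qquad C=J+\kappa^2\Psi+O(\kappa^4),\qquad \mathbf e=(\eta_{i1})_i ,
\]
so that $J$ is the Jacobian matrix of $\Phi$. We call $(v,c)$ a \emph{fold point} if $0$ is a simple eigenvalue of $J$ and, for its right and left eigenvectors $\xi$ and $\xi^*$, the numbers
\[
\beta_1=\xi^*\Phi''(\xi,\xi),\qquad\beta_2=\xi^*\Psi\xi,\qquad\beta_3=\xi^*\mathbf e
\]
are all nonzero. Let $t'$ denote the coordinates of the slice other than $x$, and let $\C'$ be an algebraic closure of $\C(t')$.

\begin{lem}\label{lem-fold}
There are $v_*\in(\C')^\ell$ and $x_*\in\C'$ such that $(v_*,c)$ is a fold point and $v_*$ solves \eqref{Se} at $\e=0$, $x=x_*$.
\end{lem}
\begin{prf}
We first find a complex fold point. Write $P=P_0(\lambda)+\kappa^2P_2(\lambda)+\cdots$. On a wall $\alpha=0$ we have $P_2=\prod_{\alpha'\ne\pm\alpha}\alpha'$. So the common zeros of $P_0$ and $P_2$ have codimension at least two in $\h/W$. Choose a semisimple point $v_0$ for which $P_0$ and $P_2$ have no common root $\lambda$.

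Near $v_0$, let $\xi$ be one of the idempotents, and let $\xi^*$ be the corresponding member of the dual basis. These are eigenvectors of every $C_a(0,v)$, and $\beta_3=1$ because $\mathbf e$ is the unit. Let $\mu$ be the eigenvalue of $J$ on $\xi$. Then $\beta_1=\xi^*(\p_\xi J)\xi=\p_\xi\mu$. At $v_0$, the eigenvalues of $J$ and the quantities $\beta_1,\beta_2$ are linear forms in $c$.

The eigenvalues are linearly independent forms, by \eqref{theta}. The form $\beta_1$ is nonzero. Indeed, take $c_{1,1}=1$, $c_{i,0}=-v_0^i$ and the other $c_a$ zero, which is allowed because $N'\ge h+1$. Then $J$ is multiplication by $\sum(v^i-v_0^i)e_i$, and $\p_\xi\mu=1$ at $v_0$.

The form $\beta_2$ is also nonzero. Expand the matrix of Lemma \ref{lem-symbol}(iii) as $Z=Z_0+\kappa^2Z_2+\cdots$, and let $\lambda_0$ be the eigenvalue of $Z_0$ on $\xi$. From $\xi^*P(\kappa,Z)\xi=0$ we get
\[
P_0(\lambda_0)=0,\qquad P_0'(\lambda_0)\,\xi^*Z_2\xi+P_2(\lambda_0)=0 .
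\]
Hence $\xi^*Z_2\xi\ne0$, and this is the value of $\beta_2$ at $c_a=z_a(v_0)$.

The variable $c_{1,0}$ occurs in $\mu$ but not in $\beta_1$ or $\beta_2$. So a general $c$ with $\mu=0$ gives a fold point.

The fold points form a Zariski open subset of the hypersurface $\det J=0$. Equation \eqref{Se} at $\e=0$ maps this hypersurface to the space of the $t'$, which has the same dimension. At a fold point, a vector in the kernel of the differential has the form $(\dot v,0)$, with $J\dot v\in\C\mathbf e$ and $\p_{\dot v}\det J=0$. Since $\beta_3\ne0$, we get $\dot v\in\C\xi$. Since $\beta_1\ne0$, we get $\dot v=0$. So the map is dominant, and there is a fold point over the generic point.
\end{prf}

\begin{prfn}{Lemma \ref{lem-PI}}
Put $x=x_*+s^2$. The genus zero equation reads $\Phi(v)-\Phi(v_*)+s^2\mathbf e=0$. Since $\beta_1\beta_3\ne0$, it has a solution
\[
v=v_*+\varphi_0\,\xi s+O(s^2)\in\C'[[s]]^\ell,\qquad\varphi_0\ne0,
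\]
and $\det J(v)$ has a simple zero at $s=0$. This solution defines a homomorphism $\C[v,c]\to\C'[[s]]$. It is injective, because its image contains the algebraically independent elements $x$ and $t'$. We obtain an embedding $K_0\to\C'((s))$ over $\kk$, which commutes with $\p_x$.

Give $s$ order $2$ and $\e$ order $5$. Then $\e\p_x$ raises orders by at least one. Let $Y=U-v_*$. If $Y$ has order at least $2$, then by the evenness of the $\Omega_{i,a}$ the left hand side of \eqref{Se} is
\begin{equation}\label{expand}
J_*Y+\frac12\Phi_*''(Y,Y)+\Psi_*\,\e^2Y_{xx}+s^2\mathbf e+(\mbox{terms of order}\ge6),
\end{equation}
where a star denotes the value at $v_*$.

We show by induction on $g\ge1$ that $\e^{2g}u_g$ has order at least $2$. Substitute the part of $Y$ of genus less than $g$ into \eqref{expand}. The first term does not contribute to $\e^{2g}$, and the others have order at least $4$. So $\e^{2g}J(v)u_g$ has order at least $4$. As $J(v)^{-1}$ has at most a simple pole in $s$, the assertion follows.

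The part of \eqref{expand} of order $2$ shows that the order $2$ part of $Y$ is a multiple of $\xi$. It has the form $\xi\sum_g\varphi_g\e^{2g}s^{1-5g}$ with $\varphi_g\in\C'$. Apply $\xi^*$ to the part of order $4$. We find that the series $\varphi=\sum_g\varphi_g\sigma^{1-5g}$, as a function of $X=\sigma^2$, satisfies
\begin{equation}\label{PI}
\beta_2\,\varphi_{XX}+\frac12\beta_1\varphi^2+\beta_3X=0 .
\end{equation}
Up to rescaling, this is the first Painlev\'e equation.

Now substitute $s=z^{2(h+1)}\sigma$ and $\delta=z^5$, and put $\mathcal S=\C'((\sigma^{-1}))$. On series whose order and $\delta$-degree are bounded below, this is an injective ring homomorphism to $\mathcal S((z))$. Composing it with $\iota$ gives an embedding
\[
\jmath:K\longrightarrow\mathcal S((z)).
\]
It takes $\p$ to a power of $z$ times $\p_X$, and it maps $\kk$ into $\C'(X)((z))$. For some $i$, a nonzero multiple of $\varphi$ is one of the coefficients of $\jmath(u_i)$.

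Suppose that $f\in K$ is $D$-finite over $\kk$. Then $\jmath(f)$ is annihilated by an operator $\sum_{m\ge0}z^m\mathcal L_m$, with $\mathcal L_m\in\C'(X)[\p_X]$ and $\mathcal L_0\ne0$. By induction, every coefficient of $\jmath(f)$ is $D$-finite over $\C'(X)$. So $\jmath(K_{\rm lin})\subset\mathcal S_0((z))$, where $\mathcal S_0$ is the subfield of $\mathcal S$ generated by its $D$-finite elements.

If $u_i$ were algebraic over $K_{\rm lin}$, Puiseux's theorem would make all coefficients of $\jmath(u_i)$ algebraic over $\mathcal S_0$. Then $\varphi$ would be algebraic over a Picard--Vessiot extension of $\C'(X)$. By the theorem of Nishioka and Umemura \cite{N1,U}, no solution of the first Painlev\'e equation has this property. Their theorem applies here because $\C'$ is isomorphic to $\C$ as a field.
\end{prfn}

\begin{prfn}{Theorem \ref{main}}
By Lemma \ref{lem-PI} we have $\Omega^1_{K/\kk}\ne0$. It is a quotient of $M$, which is simple by Lemma \ref{lem-simple}. Hence $\Omega^1_{K/\kk}=M$. So $y_1,\dots,y_n$ are algebraically independent in $K$. This means that $\OO\to K$ is injective and that $K=\kk(y)$.

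Let $f\in K\setminus\kk$. Then $df\ne0$, so by simplicity $df,\p\,df,\dots,\p^{n-1}df$ form a basis of $M$. Therefore $f,\p f,\dots,\p^{n-1}f$ are algebraically independent over $\kk$. This proves the last assertion. It also shows that $K$ is algebraic over the differential field generated by $f$, so Lemma \ref{lem-PI} gives
\begin{equation}\label{nolin}
\mbox{no element of $K\setminus\kk$ is $D$-finite over $\kk$.}
\end{equation}

Finally, $H=\p\tau/\tau$ lies in $\OO$ by \eqref{first}. Suppose that $\tau$ is algebraic of degree $m$ over $K$. Its norm $G\in K$ satisfies $\p G/G=mH\in\kk[y]$. Each irreducible factor of the numerator or denominator of $G$ must then divide its own derivative. By \eqref{darboux} we get $H\in\kk$, and so $u_1=\p H\in\kk$. This is impossible, since $\iota(u_1)$ has leading coefficient $v_1$ and $u_1$, the only jet of weight two, is one of the $y_j$: all the $\p^rT_i$ have weight at least $N'+1>2$.

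Thus $\tau$ is transcendental over $K$. So \eqref{rel} holds exactly when every $G_j$ vanishes in $\OO$.
\end{prfn}

\section{Proof of the Irreducibility Theorem}

We first show that $M$ remains simple over an algebraic closure $\bar K$ of $K$. The point is that the field of definition of a submodule can ramify only along invariant hypersurfaces.

\begin{lem}\label{lem-abs}
The differential module $\bar K\otimes M$ is simple.
\end{lem}
\begin{prf}
By the Main Theorem, $\OO$ is a ring of series on the slice. By Theorem \ref{thm-DS} it is stable under every $\p_a$ with $|a|\le N$. These derivations also act on the free module $\Omega^1_{\OO/R}$, and they commute with $\p$.

Let $M'$ be a $\p$-submodule of $\bar K\otimes M$. Let $L/K$ be the finite extension generated by the ratios of its Pl\"ucker coordinates, and regard $M'$ as a submodule of $L\otimes M$. Each $\p_a$ induces a homomorphism $M'\to(L\otimes M)/M'$, which vanishes by Lemma \ref{lem-simple}(ii). So $M'$ is stable under all the $\p_a$.

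Let $G$ be a prime element of $\OO$. If $G\in R$, then $G\nmid\p_aG$ for some $a$. If $G\notin R$, then $G\nmid\p G$ by \eqref{darboux} and \eqref{nolin}. In either case we obtain a derivation $\vartheta=(\p_aG)^{-1}\p_a$ of the completed local ring at $G$, with $\vartheta G=1$. This ring is therefore $E[[G]]$, where $E=\ker\vartheta$ and $\vartheta=d/dG$. Over it, $\Omega^1_{\OO/R}$ has a basis annihilated by $\vartheta$.

At any place over $G$, the field $L$ embeds in $\bar E((G^{1/\nu}))$ for some $\nu$. Since $M'$ is $\vartheta$-stable, its reduced echelon basis with respect to the horizontal basis has entries in $\bar E$. Hence $L\subset\bar E((G))$, and $L/K$ is unramified at $G$.

By purity of the branch locus, $L$ defines an \'etale covering of $\operatorname{Spec}\OO$. This variety is the product of an affine space and the punctured line with coordinate $c_b$. So $L=K(c_b^{1/m})$ for some $m$, and Lemma \ref{lem-simple}(i) applies.
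\end{prf}

\medskip
We use the following facts about a stationary type $\mathfrak p=\operatorname{tp}(y/\bar\kk)$ of finite transcendence degree in a differentially closed field. Such a type is called \emph{minimal} if it is not algebraic and all its forking extensions are algebraic.
\begin{enumerate}
\item[(a)] Suppose that $y$ is algebraic over $\bar\kk\langle f\rangle$ for every $f\in\bar\kk\langle y\rangle\setminus\bar\kk$. Then either $\mathfrak p$ is almost internal to a minimal type that is not locally modular, or $y$ is interalgebraic over $\bar\kk$ with a finite tuple of realizations of a minimal type over $\bar\kk$ \cite[Proposition 2.3]{MP}.
\item[(b)] A minimal type that is not locally modular is nonorthogonal to the constants \cite{PZ}.
\item[(c)] If $\mathfrak p$ is nonorthogonal to the constants, then the differential field generated over $\bar\kk$ by finitely many independent realizations of $\mathfrak p$ contains a constant outside $\bar\kk$ (see \cite[Chapter 1, \S4.3]{Pi} and \cite[\S2.1]{J1}).
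\end{enumerate}

\begin{prfn}{Theorem \ref{irr}}
Let $\mathfrak p$ be the type of $y=(y_1,\dots,y_n)$ over $\bar\kk$. We first show that it is orthogonal to the constants.

Otherwise, by (c), there is a constant $G_1/G_2\notin\bar\kk$, where $G_1,G_2$ are coprime polynomials over $\bar\kk$ in several independent copies of $y$. Then $G_i\mid\p G_i$ for $i=1,2$. The weight argument for \eqref{darboux} gives $\p G_i/G_i\in\bar\kk$. One of the two polynomials, say $G_1$, depends on one of the copies, say the first. Write
\[
G_1=\sum_jf_j(y)\,g_j,
\]
where the $g_j$ are linearly independent polynomials in the other copies. The span of the $f_j$ is $\p$-stable and is not contained in $\bar\kk$. It is defined over a finite extension of $\kk$. Taking traces down to $\kk$, we obtain a finite-dimensional $\p$-stable subspace of $\kk[y]$ not contained in $\kk$. This contradicts \eqref{nolin}.

Now let $f\in\bar K\setminus\bar\kk$. By Lemma \ref{lem-abs}, the derivatives of $df$ span $\bar K\otimes M$. So $y$ is algebraic over $\bar\kk\langle f\rangle$, and (a) applies. Its first alternative is excluded by (b). In the second alternative, what we have just shown makes $y$ interalgebraic with a single member of the tuple. Thus $\mathfrak p$ is minimal, which is the first assertion of the theorem.

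Suppose that an element of $K\setminus\kk$ lies in a tower as in the statement. Then $y$ is algebraic over $L_m$. Take the first $j$ such that $y$ is algebraic over $L_{j+1}$. By minimality, $y$ has transcendence degree $n$ over $L_j$, so $L_{j+1}/L_j$ must be strongly normal. The nonforking extension of $\mathfrak p$ to $L_j$ is then almost internal to the constants. This contradicts orthogonality.
\end{prfn}

\section{Applications of the Main Theorem}

The $\W$-constraints are linear, but they involve derivatives in many times. The next corollary shows that they cannot be combined into a linear equation in $x$ alone.

\begin{cor}
On the slice, the least order of an algebraic differential equation in $x$ over $\kk$ satisfied by $\tau$ is $n+1$. The function $\tau$ satisfies no linear differential equation in $x$ over $\kk$.
\end{cor}
\begin{prf}
The differential field generated by $\tau$ contains $u_1\notin\kk$ and lies in $K(\tau)$. By the Main Theorem it has transcendence degree $n+1$. For the second statement, $H=\p\tau/\tau$ has weight at least two in $\kk[y]$, while $\p$ raises weights by at most one. So $\p^r\tau/\tau$ has weight $r\wt H$, and these elements are linearly independent over $\kk$.
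\end{prf}

\medskip
There are also no relations between different values of the string coupling. For $\hbar\in\C^*$, let $K_\hbar$ be the field defined like $K$ from $\tau_\hbar=\exp\sum_g\hbar^{2g-2}F_g$.

\begin{cor}
If $\hbar_1^2,\dots,\hbar_m^2$ are distinct, then the compositum of $K_{\hbar_1},\dots,K_{\hbar_m}$ has transcendence degree $mn$ over $\kk$.
\end{cor}
\begin{prf}
By \eqref{hom}, $\tau_\hbar$ is obtained from $\tau$ by rescaling the times, so each $K_{\hbar_j}$ has transcendence degree $n$. The map $\iota$ embeds the compositum $\tilde K$ in $K_0((\delta))$. The construction of Lemma \ref{lem-simple} attaches the polynomial $\Delta(\hbar_j\kappa)$ to the module $\tilde K\otimes\Omega^1_{K_{\hbar_j}/\kk}$.

The constant term of $\Delta$ is nonzero. So is its coefficient of $\kappa^2$, which at a fold point is a nonzero multiple of $\beta_2$. Hence the $m$ irreducible polynomials $\Delta(\hbar_j\kappa)$ are pairwise coprime. As in Lemma \ref{lem-simple}, the $m$ modules are simple and pairwise nonisomorphic. Each of them injects into $\Omega^1_{\tilde K/\kk}$, so their sum is direct.
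\end{prf}

\medskip
The smallest slice to which the theorems apply is $N=2h+1$, and there $n=\ell h$ is the number of roots. For $A_1$ it gives the first Painlev\'e equation. For $A_2$ it gives the sixth order system of the $(3,4)$ model. For $E_6$, $E_7$ and $E_8$ the orders are $72$, $126$ and $240$.

As an example, take $D_4$, where $h=6$ and the exponents are $1,3,3,5$. The slice $N=13$ has the nine coordinates
\[
t^{1,0},\dots,t^{4,0},\qquad t^{1,1},\dots,t^{4,1},\qquad t^{1,2}.
\]
The functions $u_1,\dots,u_4$ have weights $2,4,4,6$, and the equations $S_1,\dots,S_4$ have weights $8,10,10,12$. By Lemma \ref{lem-normal}, the weights of the free jets $y_j$ are given by
\[
\sum_jq^{\wt y_j}=\frac{q^2+2q^4+q^6-q^8-2q^{10}-q^{12}}{1-q}
=(1+q)\,(q^2+3q^4+4q^6+3q^8+q^{10}).
\]
Thus $\tau$ and these $24$ jets are algebraically independent over the field of the nine times. Every derivative of $\tau$ on the slice is a polynomial in them, with coefficients in $R$. This includes derivatives in the times that have been set to zero.

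\end{document}
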